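# Sharp Bounds on Dissipation Sheets and Chemical Reaction Yields in Turbulent Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Initially separated reactants combine only after stirring and diffusion have brought them together, and a reactant of life-time $\tau$ must be reached before it decays. We determine, up to constant factors, the largest yield compatible with prescribed velocity structure functions and gradient moments, for all Reynolds, Schmidt and Damköhler numbers. No closure is used. If only the dissipation rate and the third-order structure function are prescribed, the largest yield of a fast reaction passes through three regimes, $\tau^{1/2}$, $\tau^{5/2}$ and $\tau^{3/2}$. Intermittency replaces the last exponent by the root $p_*\approx1.55$ of $\zeta_p=p-1$. We also define a sheet thickness $\eta_c$ for which the mixing rate is exactly the mean of $D/\eta_c^2$, and bound its probability density $Q(\eta_c)$ by the strain statistics in any incompressible flow.

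## 1. Introduction

A fast reaction between unmixed fluids is limited by transport. Large eddies entrain one fluid into the other, smaller ones draw the entrained pockets into sheets, and diffusion across the sheets completes the mixing (see the reviews by Peters (2000), Bilger (2004) and Dimotakis (2005)). When a reactant is a radical or an excited molecule, all three steps must fit into its life-time. The outcome may then depend on rare, intense events.

### 1.1. Fluctuating scales and earlier bounds.

Yakhot (2007) identified the sheet thickness with the fluctuating viscous scale divided by $\sqrt{Sc}$, and obtained its density $Q$ from a quadratic approximation to the exponents $\zeta_p$. He predicted a transition of the reaction rate from $\mathcal R\propto\sqrt{Re}$ to $\mathcal R\propto Re^0$, and argued that a short-lived reactant is consumed across the thinnest sheets. These arguments are phenomenological. So is the joint multifractal theory of Buaria (2026), which uses the same cut-off and is supported by simulations.

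Rigorous results address related questions. Seis (2023) bounded the decay rate of a scalar by velocity-gradient norms, with a logarithmic loss at small diffusivity. Constraints imposed by velocity regularity on anomalous dissipation are reviewed by Drivas (2026). He & Kiselev (2022) proved that suitable stirring accelerates reactions. Richardson dispersion has been proved for particular uniformly Hölder fields by Hess-Childs & Rowan (2025) and Fefferman & Mayboroda (2026). None of these gives the small yield of a short-lived reactant in a flow known only through its moments.

A cascade estimate suggests the answer. In a time $\tau$, diffusion mixes over the distance $\ell=\sqrt{D\tau}$. To mix a layer of width $r>\ell$, an eddy needs a velocity difference of order $r/\tau$ and a strain rate of order $\ln(r/\ell)/\tau$. Each known velocity moment limits the volume fraction $F(r)$ of such eddies, and one expects a yield of order $rF(r)/L$. We prove below that this is both an upper bound and attainable.

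### 1.2. The largest yield at low and large Reynolds numbers.

Consider a periodic cube of side $L$ and set $\mathcal L=\partial_t+\mathbf u\cdot\nabla-D\nabla^2$. The concentrations of the short-lived reactant $A^*$ and of the stable reactant $B$ obey

$$
\mathcal La=-kab-a/\tau,\qquad \mathcal Lb=-kab,\qquad Y=\int_0^\infty\langle kab\rangle\,dt, \tag{1.1}
$$

where $Y$ is the yield. Initially $a=1-b$ is the indicator of the slab $\Omega=\{0<x_1<L/2\}$. An overbar denotes the volume average, and brackets the average over both volume and ensemble.

The velocity is incompressible, statistically homogeneous, smooth in space and piecewise continuous in time. We call it *admissible* if, at all times and for all $\mathbf y$,

$$
\langle|\mathbf u(\mathbf x+\mathbf y)-\mathbf u(\mathbf x)|^p\rangle\le S_p(|\mathbf y|)\equiv U_p^p\,(|\mathbf y|/L)^{\zeta_p},\qquad \langle|\nabla\mathbf u|^m\rangle\le G_m^m \tag{1.2}
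$$

for a given finite list of orders $p\ge1$ and $m>1$, with $0<\zeta_p<p$. Put $F(r)=1$ for $r\le\ell$, and otherwise

$$
F(r)=\min\Big\{1,\ \min_p\Big(\frac\tau r\Big)^pS_p(r),\ \min_m\Big(\frac{G_m\tau}{\ln(er/\ell)}\Big)^m\Big\}. \tag{1.3}
$$

Throughout, $C$ denotes constants depending only on the orders and on the $\zeta_p$, and $\asymp$ means equality up to such constants. The main result has three parts.

(i) *Every admissible flow satisfies*

$$
\frac1C\min\Big(1,\frac\ell L\Big)\le\frac{Y}{\min(1,k\tau)}\le\frac CL\int_0^LF(r)\,dr. \tag{1.4}
$$

(ii) *Some admissible, statistically stationary flow has* $Y\ge C^{-1}\min(1,k\tau)\max_{r\le L}rF(r)/L$.

(iii) *If no listed order has $\zeta_p=p-1$, these bounds match. The supremum of the yield over admissible flows is then*

$$
Y_{max}\asymp\min(1,k\tau)\,\max_{r\le L}\frac rL\,F(r). \tag{1.5}
$$

Part (i) applies to any homogeneous Navier–Stokes flow obeying (1.2). Part (ii) shows that no better bound follows from (1.2).

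For example, prescribe only $S_3(r)=\mathcal Er$ and $G_2^2=\mathcal E/\nu=\tau_K^{-2}$. The second relation defines the dissipation rate $\mathcal E$. The first, up to a fixed factor, is the usual hypothesis on absolute increments. Let $T=(L^2/\mathcal E)^{1/3}$, $Re=(T/\tau_K)^2$, $Sc=\nu/D\ge1$ and $\Lambda=\ln(e\,Sc)$. For $\tau\le T$ and $\Lambda\le\sqrt{Re}$, (1.5) becomes

$$
Y_{max}\asymp\frac{\min(1,k\tau)}L\Big[\sqrt{D\tau}+\sqrt{\mathcal E\tau^3}\,\min\Big(1,\frac{\tau}{\tau_K\Lambda}\Big)\Big]. \tag{1.6}
$$

Section 2 treats the sheets. Sections 3 and 4 prove (i)–(iii) and derive their consequences.

## 2. Statistical description of the sheets. Bounds on $Q(\eta_c)$.

Let $c$ solve $\mathcal Lc=0$ with the initial data of $a$, so that $0<c<1$ for $t>0$. The relations of this section hold in each realization and do not use (1.2).

Let $\Phi$ be the standard normal distribution function and $I(c)=\Phi'(\Phi^{-1}(c))$. Then $II''=-1$ and $I(0)=I(1)=0$. This function was used for diffusion semigroups by Bakry & Ledoux (1996). Define

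$$
\eta_c=\frac{I(c)}{|\nabla c|},\qquad \Gamma=\frac D{\eta_c^2},\qquad Q(\eta,t)=\frac{\overline{I\,\delta(\eta-\eta_c)}}{\overline I}. \tag{2.1}
$$

For the plane sheet $c=\Phi(x_1/s)$ of lamellar theory (Ranz 1979), $\eta_c=s$ everywhere. The weight $I$ has a chemical meaning, because

$$
I(c)=\int_0^1\min\{(1-s)c,\ s(1-c)\}\,\frac{ds}{I(s)}.
$$

The minimum is the product concentration of an infinitely fast reaction between stable species with feed concentrations $1-s$ and $s$. Thus $I$ is the product, summed over stoichiometries. Since $\mathcal LI=-DI''|\nabla c|^2=I\Gamma$,

$$
\frac{d}{dt}\ln\overline I=D\int_0^\infty\eta^{-2}Q(\eta,t)\,d\eta. \tag{2.2}
$$

*The mixing rate is exactly the mean of $D/\eta_c^2$.* By Jensen's inequality it is never smaller than the inverse of the mean diffusion time.

Let $\mathbf e=\nabla c/|\nabla c|$, and let $\gamma=-e_ie_j\partial_iu_j$ be the compression rate across the sheet. Differentiating the equation for $c$ gives

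$$
\mathcal L|\nabla c|=\gamma|\nabla c|-D|\nabla c|\,|\nabla\mathbf e|^2 .
$$

Fix a length $\eta$ and put $\psi=|\nabla c|-I/\eta$. This function is positive exactly where $\eta_c<\eta$, and it is smooth there. For a smooth, convex, increasing $f$ vanishing on the negative axis, $\mathcal Lf(\psi)\le f'(\psi)\mathcal L\psi$. Averaging and letting $f(\psi)\to\psi_+$, we obtain

$$
\frac d{dt}\overline{I\Big(\frac1{\eta_c}-\frac1\eta\Big)_+}+\frac1\eta\,\overline{I\Gamma\,\mathbf 1_{\eta_c<\eta}}\ \le\ \overline{\frac{\gamma I}{\eta_c}\mathbf 1_{\eta_c<\eta}}. \tag{2.3}
$$

Integrate (2.3) from $t=0$, when the differentiated quantity is at most the interface area per unit volume, $2/L$. On the set $\eta_c<\eta$, the difference $\eta\gamma/\eta_c-\Gamma/2$ never exceeds $\eta^2\gamma^2/2D$, and it is positive only if $\gamma>D/2\eta^2$. Hence

$$
\int_0^t\overline{I\Gamma\,\mathbf 1_{\eta_c<\eta}}\,dt'\le\frac{4\eta}L+\frac{\eta^2}D\int_0^t\overline{I\gamma^2\,\mathbf 1_{\gamma>D/2\eta^2}}\,dt'. \tag{2.4}
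$$

The left side is the product formed across sheets thinner than $\eta$. It is at least $(D/\eta^2)\int_0^t\overline I\int_0^\eta Q\,d\eta'\,dt'$, so (2.4) also bounds the thin tail of $Q$.

Let $\gamma_1\ge\gamma$ be the largest local compression rate and $\eta_\nu=\sqrt{\nu/\gamma_1}$ the local viscous scale. Since $I\le(2\pi)^{-1/2}$, the last term is bounded by one-point strain statistics. *Apart from the contribution of the initial interface, the reaction across sheets thinner than $\eta$ is controlled by the dissipation occurring where $\eta_\nu<\eta\sqrt{2Sc}$.* This is a rigorous, one-sided form of the rule $\eta_c\approx\eta_\nu/\sqrt{Sc}$.

For the moments, take $n>3/2$, multiply (2.3) by $\eta^{2-2n}$ and integrate over $\eta$:

$$
\frac d{dt}\overline{I\Gamma^{n-1}}+(2n-3)\overline{I\Gamma^n}\le(2n-2)\overline{I\gamma\Gamma^{n-1}}.
$$

Young's inequality gives $n\gamma\Gamma^{n-1}\le(n-1)\lambda\Gamma^n+\lambda^{1-n}\gamma_+^n$. With $\lambda=(2n-3)/(2n-2)$ and any $t_0>0$, it follows that

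$$
\int_{t_0}^t\overline{I\Big(\frac D{\eta_c^2}\Big)^n}dt'\le\Big(\frac{2n-2}{2n-3}\Big)^n\int_{t_0}^t\overline{I\gamma_+^n}\,dt'+\frac n{2n-3}\overline{I\Gamma^{n-1}}(t_0). \tag{2.5}
$$

The constant is independent of $Re$ and $Sc$, and it tends to $\sqrt e$ as $n\to\infty$.

For an isolated plane sheet in uniform strain, with integrals taken over a material cylinder crossing it, (2.3) is an equality and $d\eta_c^2/dt=2D-2\gamma\eta_c^2$. The choice $\gamma=(n-3/2)/t$ admits the solution $\Gamma=(n-1)/t$, and the integral of $I$ then grows as $t^{n-1}$. Both time integrals in (2.5) diverge logarithmically, in exactly the stated ratio. The constant therefore cannot be lowered for such sheets.

## 3. Probability of separation.

Fix $\mathbf x$ and $t=n\tau$ with $n\ge1$. Follow a diffusing particle backward in time:

$$
d\mathbf X_s=-\mathbf u(\mathbf X_s,t-s)\,ds+\sqrt{2D}\,d\mathbf W_s,\qquad\mathbf X_0=\mathbf x .
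$$

Let $\mathbf X^0_s$ be the fluid particle, which obeys the same equation without noise. Both maps preserve volume. With $\mathsf P$ and $\mathsf E$ referring to the noise alone, $c(\mathbf x,t)=\mathsf P(\mathbf X_t\in\Omega)$; see Drivas & Eyink (2017). Define

$$
\Pi(r)=\mathsf P\big(\max_{s\le t}|\mathbf X_s-\mathbf X^0_s|\ge r\big).
$$

The mean of $\Pi$ is not enough for our purpose. Because $B$ is stable, a trace of it can consume the residue of $A^*$ long after the time $\tau$. We need to know that large separations are due mainly to rare places in the flow, rather than to rare paths of the noise.

*Let $\bar p$ be the largest order in (1.2). There is $\alpha>0$, depending only on the orders and exponents, such that for $0<\epsilon\le1$ and $r>\ell$,*

$$
\langle\min(\epsilon,\Pi(r))\rangle\le C\epsilon^\alpha\big[e^{-r/(96n\ell)}+n^{\bar p}F(r)\big]. \tag{3.1}
$$

The derivation adapts the trajectory estimates of Crippa & De Lellis (2008). An asymmetric treatment of the two trajectories appears in Brué, Colombo & De Lellis (2021).

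Let $g_\rho(\mathbf x)$ be the mean of $|\mathbf u(\mathbf z)-\mathbf u(\mathbf x)|$ over the ball $|\mathbf z-\mathbf x|<\rho$. By Jensen's inequality, $\langle g_\rho^p\rangle\le S_p(\rho)$. Suppose $|\mathbf x-\mathbf y|\le\rho$ and $0<\theta\le1$. Averaging the triangle inequality over the ball of radius $\theta\rho$ about $\mathbf x$ gives

$$
|\mathbf u(\mathbf x)-\mathbf u(\mathbf y)|\le g_{\theta\rho}(\mathbf x)+8\theta^{-3}g_{2\rho}(\mathbf y). \tag{3.2}
$$

Put $w=\max_{s\le t}|\sqrt{2D}\,\mathbf W_s|$ and $r_0=\frac12\sqrt{r\ell}$. The Gaussian maximal inequality, applied to each component, gives $\mathsf P(w\ge r_0)\le6e^{-r/(48n\ell)}$. The minimum of this quantity and $\epsilon$ is at most their geometric mean, which accounts for the first term in (3.1). It remains to treat the paths with $w<r_0$.

**Structure functions.** Suppose the separation reaches $r$. Since $r_0\le r/2$, applying (3.2) up to the first such time shows that one of

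$$
J=\int_0^tg_{\theta r}(\mathbf X_s)\,ds,\qquad J^0=8\theta^{-3}\int_0^tg_{2r}(\mathbf X^0_s)\,ds
$$

is at least $r/4$. The second integral does not depend on the noise. These paths therefore contribute to $\min(\epsilon,\Pi)$ at most

$$
\mathsf P(J\ge r/4)+\epsilon\,\mathbf 1_{J^0\ge r/4}.
$$

Volume preservation gives $\langle\mathsf EJ^p\rangle\le t^p\theta^{\zeta_p}S_p(r)$ and $\langle(J^0)^p\rangle\le Ct^p\theta^{-3p}S_p(r)$. By Chebyshev's inequality, the mean contribution is at most

$$
C(\theta^{\zeta_p}+\epsilon\theta^{-3p})\,(t/r)^pS_p(r). \tag{3.3}
$$

**Gradient moments.** Let $\mathcal M(\mathbf x)$ be the supremum of the means of $|\nabla\mathbf u|$ over balls centred at $\mathbf x$. Integration along radii gives $g_\rho\le\rho\mathcal M$. The Hardy–Littlewood theorem (Stein 1970) states that $\overline{\mathcal M^m}\le C\overline{|\nabla\mathbf u|^m}$ for $m>1$.

Use (3.2) with $\rho$ equal to the current separation. Gronwall's inequality gives

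$$
\max_{s\le t}|\mathbf X_s-\mathbf X_s^0|\le w\exp\Big(\theta\int_0^t\mathcal M(\mathbf X_s)\,ds+16\theta^{-3}\int_0^t\mathcal M(\mathbf X_s^0)\,ds\Big).
$$

To reach $r$, the exponent must exceed $\ln(r/r_0)\ge\frac12\ln(er/\ell)$. Its second term is again independent of the noise. The same argument as before bounds the mean contribution by

$$
C(\theta^m+\epsilon\theta^{-3m})\big(G_mt/\ln(er/\ell)\big)^m. \tag{3.4}
$$

Choose $\theta=\epsilon^{1/(6\bar p)}$, so that every prefactor is at most $C\epsilon^\alpha$. The smallest of (3.3), (3.4) and the trivial bound $\epsilon$ gives (3.1).

We now convert (3.1) into a bound on the concentration. Let $d$ be the distance from $\mathbf X^0_t$ to the boundary of $\Omega$. If $\mathbf X^0_t\in\Omega$, then $1-c\le\Pi(d)$. Otherwise $c\le\Pi(d)$. In both cases,

$$
\min(\epsilon c,1-c)\le\min(\epsilon,\Pi(d)).
$$

By homogeneity, the joint law of $\mathbf X_t^0-\mathbf x$ and the function $\Pi$ does not depend on $\mathbf x$. For uniform $\mathbf x$, the distance $d$ is therefore uniform on $[0,L/4]$ and independent of $\Pi$. We integrate (3.1) over $r$, using the bound $\epsilon$ for $r\le\ell$:

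$$
\langle\min(\epsilon c,1-c)\rangle_{t=n\tau}\le C\epsilon^\alpha n^{\bar p}\,\frac1L\int_0^LF(r)\,dr. \tag{3.5}
$$

## 4. Yield of a short-lived reactant.

By the maximum principle, $0\le a\le e^{-t/\tau}c$ and $0\le b\le1-c$. The mixed fraction $V(t)=\langle c(1-c)\rangle$ is increasing, since $\dot V=2D\langle|\nabla c|^2\rangle$.

Let $P_n$ be the product formed after the time $(n-1)\tau$. It solves $\mathcal LP_n=kab$ and vanishes at that time. Because $\mathcal L(a+P_n)\le0$ and $\mathcal L(b+P_n)=0$,

$$
P_n\le\min(e^{1-n}c,\,1-c).
$$

The product formed in the $n$th interval of length $\tau$ is also at most $k\tau e^{1-n}V(n\tau)$. Since $\epsilon c(1-c)\le\min(\epsilon c,1-c)$, the two estimates combine to give

$$
Y\le\min(1,k\tau)\sum_{n\ge1}\langle\min(e^{1-n}c,1-c)\rangle_{t=n\tau}.
$$

By (3.5), the sum is at most $CL^{-1}\int_0^LF\,dr$. This is the upper bound in (1.4).

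For the lower bound, consider the total product $P=1-c-b$. Since $\mathcal L(a+P)\ge-(a+P)/\tau$, we have $a+P\ge e^{-t/\tau}c$. Also $a+b+P\le1$, so that

$$
e^{-t/\tau}c(1-c)\le(a+P)(b+P)\le ab+P.
$$

Thus $d\langle P\rangle/dt\ge k(e^{-t/\tau}V-\langle P\rangle)$. Integration from $\tau$ to $2\tau$ gives

$$
Y\ge e^{-2}(1-e^{-k\tau})V(\tau). \tag{4.1}
$$

A Nash-type argument bounds $V$ from below. In one realization put $v=\overline{c(1-c)}$, and suppose $v\le1/32$. The set $E=\{1/4<c<3/4\}$ occupies a fraction at most $16v/3\le1/6$. Since $\overline c=1/2$, each of the sets $\{c\le1/4\}$ and $\{c\ge3/4\}$ occupies at least $1/8$. Apply the $L^1$ Poincaré inequality to $c$ truncated at $1/4$ and $3/4$:

$$
1\le CL\,\overline{|\nabla c|\mathbf 1_E}\le CL\big(v\,\overline{|\nabla c|^2}\big)^{1/2}.
$$

Hence $v\dot v\ge D/CL^2$ as long as $v\le1/32$, and

$$
V(\tau)\ge C^{-1}\min(1,\ell/L). \tag{4.2}
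$$

Together with (4.1), this completes (i).

### 4.1. Flows of largest yield.

We use alternating shears with random phases (Pierrehumbert 1994), arranged in a cascade as in Drivas et al. (2022). They are controlled by a negative moment of the separation, a device used by Bedrossian, Blumenthal & Punshon-Smith (2021).

We need one elementary estimate. For a uniform phase $\phi$, any real $y$ and any $A>0$,

$$
\frac1{2\pi}\int_0^{2\pi}|\sin(y+A\sin\phi)|^{-1/4}d\phi\le K(1+A^{-1/4}), \tag{4.3}
$$

with an absolute constant $K\ge1$. Indeed, the density of $\sin\phi$ belongs to $L^{3/2}$, and $\int_{-1}^1|\sin(y+Az)|^{-3/4}dz\le C(1+A^{-3/4})$. Hölder's inequality gives (4.3). Set $M=4(2K)^4$.

**The flow.** Fix $r\le L$. If $r<32M\ell$, the required yield is already guaranteed by (i) for the fluid at rest. Otherwise choose $\lambda_0\in[r/32M,\,r/16M]$ with $L/(2\pi\lambda_0)$ an integer. Put $\lambda_j=2^{-j}\lambda_0$, and let $N$ be the first index with $\lambda_N\le\ell$.

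Cut the cube into layers of thickness $2\pi\lambda_0$ normal to $x_3$, with a uniform random offset. Each layer is independently active with probability $q$. Let $\chi(x_3)$ vanish outside the active layers. In each active layer it is a smooth bump, equal to one on the middle half, with $0\le\chi\le1$ and $|\chi'|\le C/\lambda_0$.

Time is divided into cycles of length $\tau/2$, with a uniform random origin. A cycle consists of steps $j=0,\dots,N$ followed by rest. Step $j$ has velocity and duration

$$
\mathbf u=\chi(x_3)\frac{M\lambda_j}{t_j}\sin\Big(\frac\xi{\lambda_j}+\phi_j\Big)\hat{\mathbf e},\qquad t_j=\frac{\kappa\tau}2\Big(2^{-\beta j}+\frac1{N+1}\Big). \tag{4.4}
$$

Here $(\xi,\hat{\mathbf e})=(x_2,\hat{\mathbf e}_1)$ for even $j$ and $(x_1,\hat{\mathbf e}_2)$ for odd $j$. All phases in all cycles are independent and uniform. We take $\beta=1-\max_p\zeta_p/p$, or $\beta=1$ if no structure function is prescribed. The constant $\kappa$ is small enough that the rest lasts at least $\tau/4$, and it will be reduced once more below. The flow is incompressible, homogeneous and stationary.

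**Admissibility.** An increment across $\mathbf y$ vanishes unless one of its end points lies in an active layer. Otherwise it is at most $C\min(\lambda_j,|\mathbf y|)/t_j$. For $h=\zeta_p/p$,

$$
\min(\lambda_j,|\mathbf y|)\le\lambda_0^{1-h}2^{-\beta j}|\mathbf y|^h.
$$

Moreover, $1/t_j\le C(N+1)/\tau$ and $N+1\le C\ln(er/\ell)$. Consequently,

$$
\langle|\delta_{\mathbf y}\mathbf u|^p\rangle\le Cq\Big(\frac r\tau\Big)^p\Big(\frac{|\mathbf y|}r\Big)^{\zeta_p},\qquad\langle|\nabla\mathbf u|^m\rangle\le Cq\Big(\frac{\ln(er/\ell)}\tau\Big)^m .
$$

The flow is therefore admissible for $q=F(r)/C$.

**Separation.** Condition on the time origin, and let $t_*\le\tau$ be the end of the first complete cycle after $t=0$. Start two independent diffusing particles from the same uniform point at time $t_*$, and follow them back to time zero. Let $Z$ be their final separation along $x_1$. Since $c(1-c)$ is the probability that the first ends in $\Omega$ and the second does not, homogeneity gives

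$$
V(t_*)=L^{-1}\langle\mathsf E\,\mathrm{dist}(Z,L\mathbb Z)\rangle. \tag{4.5}
$$

The motion along $x_3$ is Brownian, and $\lambda_0\ge\ell$. With probability at least $q/C$, both particles thus stay where $\chi=1$ throughout the complete cycle. We condition on this event, which is independent of the phases and of the horizontal noise. The particles meet first the rest and then the steps $N,\dots,0$.

Let $z_j$ be their separation along $\xi$ on entering step $j$, and put $\sigma_j=|\sin(z_j/2\lambda_j)|$. During that step, the shear changes their separation along $\hat{\mathbf e}$ by

$$
-M\lambda_j\,\mathrm{Im}(e^{i\phi_j}\Xi),\qquad\Xi=\frac1{t_j}\int\big(e^{i\xi_s/\lambda_j}-e^{i\xi'_s/\lambda_j}\big)\,ds,
$$

where $\xi_s$ and $\xi_s'$ are the coordinates of the two particles. They are Brownian during the step, so $\Xi$ is independent of $\phi_j$.

Call the step *good* if neither coordinate moves by more than $\lambda_j\sigma_j/2$. The integrand of $\Xi$ initially has modulus $2\sigma_j$, so $|\Xi|\ge\sigma_j$ in a good step. By Kolmogorov's inequality, the conditional probability of a bad step is at most

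$$
\min\Big(1,\frac{16Dt_j}{\lambda_j^2\sigma_j^2}\Big)\le C\kappa^{1/8}\,2^{(j-N)/4}\,\sigma_j^{-1/4}. \tag{4.6}
$$

Let $H_j$ be the expectation of $\sigma_j^{-1/4}$ times the indicator that all steps met before step $j$ are good. The separation along $\hat{\mathbf e}$ after step $j$ is $z_{j-1}$; for $j=0$ this defines $z_{-1}$, with $\lambda_{-1}=2\lambda_0$. We average over $\phi_j$ by (4.3), with $A=M|\Xi|/4\ge M\sigma_j/4$, and find

$$
H_{j-1}\le K+\tfrac12H_j .
$$

After the rest, $z_N$ is Gaussian with variance at least $\ell^2\ge\lambda_N^2$, so $H_N$ is bounded. All the $H_j$ are therefore below an absolute constant $H$.

Summing (4.6), the probability of any bad step is at most $CH\kappa^{1/8}$. We choose $\kappa$ so that this is at most $1/4$. The probability that all steps are good and $\sigma_{-1}<(4H)^{-4}$ is also at most $1/4$. Thus $|z_{-1}|\ge\lambda_0/C$ with conditional probability at least $1/2$.

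The remaining incomplete cycle adds to the separation only increments of zero conditional mean. These cannot reduce its mean modulus, so $\langle\mathsf E|Z|\rangle\ge qr/C$.

The shears contribute at most $8M\lambda_0\le L/2$ to $Z$, and the noise contributes a term of mean modulus at most $2\ell$. From (4.5),

$$
LV(\tau)\ge qr/C-4\ell .
$$

Adding a multiple of (4.2) removes the last term, leaving $V(\tau)\ge rF(r)/CL$. Relation (4.1) now proves (ii).

**Matching.** On $[\ell,L]$, the function $rF(r)$ is the minimum of multiples of $r$, $r^{1+\zeta_p-p}$ and $r/\ln^m(er/\ell)$. If no $\zeta_p$ equals $p-1$, each of these is of one of two kinds, for some $\delta>0$:

- growing, with $f(r')\le C(r'/r)^\delta f(r)$ for $r'\le r$;
- decaying, with $f(r')\le(r/r')^\delta f(r)$ for $r'\ge r$.

For the logarithmic terms, this follows from $\ln(er/\ell)\le\ln(er'/\ell)\ln(er/r')$.

Split the integral $\int rF\,dr/r$ at the first point where the minimum of the growing functions is at least that of the decaying ones, or at $L$ if there is no such point. Each part is at most $C$ times the value of $rF$ at that point. The interval $[0,\ell]$ contributes $\ell\le\max rF$. This proves (iii). If some $\zeta_p=p-1$, the two bounds differ by at most a factor $C\ln(eL/\ell)$.

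### 4.2. Dependence on life-time, Reynolds number and intermittency.

For the data leading to (1.6), and $r>\ell$,

$$
F(r)=\min\Big\{1,\ \frac{\mathcal E\tau^3}{r^2},\ \Big(\frac{\tau}{\tau_K\ln(er/\ell)}\Big)^2\Big\}.
$$

The geometric mean of the first two entries gives $rF\le\sqrt{\mathcal E\tau^3}$. For $r\ge\sqrt{\nu\tau}$ the logarithm is at least $\Lambda/2$, and the geometric mean of the last two gives

$$
rF\le C\sqrt{\mathcal E\tau^3}\,\frac{\tau}{\tau_K\Lambda}.
$$

For $\ell<r<\sqrt{\nu\tau}$ the same bound follows from the last entry, because $r/\ln^2(er/\ell)$ is growing and $\mathcal E\tau^3=\nu\tau(\tau/\tau_K)^2$.

Substitution shows that these bounds are reached, up to constants, at $r=\Lambda\sqrt{\nu\tau}$ when $\tau\le\tau_K\Lambda$, and at $r=\sqrt{\mathcal E\tau^3}$ otherwise. Both lengths are at most $L$ in the stated range. This proves (1.6).

**Very short life-times.** Let $Y_0$ be the yield in fluid at rest. By (1.4) and (1.6), for $\tau\le\tau_K\Lambda$ every admissible flow obeys

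$$
\frac1C\le\frac Y{Y_0}\le C\Big[1+\frac{\sqrt{Sc}}{\Lambda}\Big(\frac\tau{\tau_K}\Big)^2\Big], \tag{4.7}
$$

and the upper bound is attained up to a constant. *In a gas, no degree of intermittency changes the order of the yield for life-times below the Kolmogorov time.* In a liquid, rare events can dominate once $\tau\gg\tau_K\Lambda^{1/2}Sc^{-1/4}$. The optimal eddies then have, up to the factor $\Lambda$, the size $\sqrt{\nu\tau}$ proposed by Yakhot (2007). Their yield is their volume fraction multiplied by $r/L$.

**Reaction rate.** Let $Re\ge1$, $Sc\ge1$ and $\tau_*=T+\tau_K\Lambda$, and take the chemistry to be fast. At $\tau=\tau_*$ we have $F(L)=1$, since $\ln(eL/\ell)\le\Lambda+\sqrt{Re}=\tau_*/\tau_K$.

For $\tau=\delta\tau_*$ with small $\delta$, we have $\ell/L\le\sqrt{2\delta}$. If $\Lambda\le\sqrt{Re}$, then $rF\le(2\delta)^{3/2}L$ for $r>\ell$. If $\Lambda>\sqrt{Re}$, then $\ln(eL/\ell)\ge\Lambda/4$, and $rF\le C\delta^2L$ for $r>\ell$.

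A fixed small yield is thus possible at $\tau_*$ and impossible at a small multiple of $\tau_*$. The largest reaction rate is

$$
\mathcal R_{max}\asymp\frac1T\,\frac1{1+Re^{-1/2}\ln(e\,Sc)}. \tag{4.8}
$$

This has the form of Corrsin's (1964) estimate, which is consistent with the simulations of Buaria (2026); the necessity of the logarithm is known from Seis (2023). Here it is the finite-yield end of (1.5). The branches $\sqrt{Re}$ and $Re^0$ both appear, but they meet at $Re\asymp\ln^2(e\,Sc)$ rather than at a universal value.

**Intermittency.** Let $U_p\asymp L/T$ and $\tau\le T$. Interpolate linearly between $(0,0)$ and the points $(p,\zeta_p)$, and suppose the resulting function $\zeta$ is concave. Suppose also that the root of

$$
\zeta(p_*)=p_*-1 \tag{4.9}
$$

lies strictly between two consecutive nodes. Up to constants, the corresponding entries of (1.3) are $(\tau/T)^p(r/L)^{\zeta_p-p}$, including $p=0$. Their weighted geometric mean gives $rF/L\le C(\tau/T)^{p_*}$ for $r>\ell$. Hence, *for all $Re$ and $Sc$,*

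$$
Y\le C\min(1,k\tau)\Big[\frac{\sqrt{D\tau}}L+\Big(\frac\tau T\Big)^{p_*}\Big]. \tag{4.10}
$$

To see that the exponent is sharp, write the chord between the two nodes as $\mu+hp$. Concavity gives $\zeta_p\le\mu+hp$ at every node. At $r/L=(\tau/T)^{1/(1-h)}$, all the structure-function entries are therefore at least $(r/L)^\mu/C$. Since $p_*=(1+\mu)/(1-h)$, the bound (4.10) is attained whenever the gradient entries are inactive, as they are when $G_m\to\infty$ at fixed $\tau$ with $\ln(L/\ell)/G_m\to0$.

Kolmogorov scaling gives $p_*=3/2$. Yakhot's exponents $\zeta_p=0.38p-0.017p^2$, used at $p=3/2$ and $p=2$, give $p_*\approx1.55$. Inertial-range intermittency thus *lowers* the largest possible yield.

The root of (4.9) is the exponent of the mean pair separation in the multifractal phenomenology of Boffetta et al. (1999). By (4.1) and (4.5), a homogeneous flow in which the backward separation of diffusing pairs obeys that law attains (4.10).

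## 5. Conclusions.

There are two main results.

1. The largest yield of a short-lived reactant allowed by given velocity moments is (1.5), uniformly in the Reynolds, Schmidt and Damköhler numbers. This formula contains the three regimes of (1.6), the transition (4.8) and the anomalous exponent (4.9). It also determines when rare events can raise the yield above its diffusive value.
2. With the definition (2.1), the mixing rate is an exact moment of $Q(\eta_c)$. The thin tail of $Q$ and its negative moments are bounded by the strain statistics through (2.4) and (2.5), in any incompressible flow.

The reactants were given equal diffusivities. The constants in (1.5) have not been evaluated, so the theory assigns no numerical value to the transitional Reynolds number. The flows of Section 4.1 are kinematic, and whether Navier–Stokes turbulence attains the upper bound remains open. A measurement of the yield as a function of life-time at large $Sc$ would test this directly.
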